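\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\bX}{\tilde X}
\newcommand{\bQ}{\tilde Q}
\newcommand{\bG}{\tilde\Gamma}
\newcommand{\Mb}{\bar M}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large Enumerative significance of the Gromov-Witten\\[1mm]
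invariants of blow-ups of $\PP^3$}

\vspace{9mm}

\parbox{13cm}{\small
We show that the genus zero Gromov-Witten invariants of $\PP^3$ blown up in
\emph{any} number of general points are enumerative whenever their incidence
conditions are one or more points. Gathmann proved this for at most four
blown-up points and left the other cases open. For the invariants without
incidence conditions we prove that the rational curves in question are finite
in number, and determine exactly when the moduli space contains nothing else.
We also give a closed formula for the invariants with point conditions in terms
of those of blow-ups of the plane, and decide which of them are non-zero.

\vspace{6mm}
\hrule}
\end{center}

\vspace{3mm}

How many rational curves of degree $d$ in $\PP^3$ have prescribed
multiplicities $m_1,\dots,m_s$ at $s$ general points and pass through
\[ n = 2d-m_1-\dots-m_s \]
further general points? The expected answer is the Gromov-Witten invariant
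$I_\beta(\pt^{\otimes n})$ of the blow-up $\bX$ of $\PP^3$ in the $s$ points,
for the homology class $\beta=(d;m_1,\dots,m_s)$. But the moduli spaces of
stable maps to $\bX$ have components of too large dimension, so it is not clear
that the invariant counts anything.

In \cite{G}, Gathmann gave an algorithm for the invariants of point blow-ups of
convex varieties, and studied their meaning for blow-ups of $\PP^r$. The
computational half of his work has since been extended a long way, see e.g.\
\cite{Hu}, \cite{F}, \cite{I}, but these results do not address the enumerative
half. There the situation was as follows. The case $r=2$ is treated by
G\"ottsche and Pandharipande \cite{GP}. For $r\ge4$, enumerativity already fails
with two blown-up points. For $r=3$ and $s\le4$, the invariants with point
conditions are enumerative, except in the classes of multiple covers of a line
through two of the points (\cite{G} theorem 6.4). The proof uses the torus
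acting on $\bX$, and the case $r=3$, $s\ge5$ is singled out in \cite{G} as the
main open problem. We know of no later solution.

In this paper $s$ is arbitrary. For $d>0$ and $m_i\ge0$ our results are the
following.
\begin{itemize}
\item If $n\ge1$ then $I_\beta(\pt^{\otimes n})$ is enumerative, without
  exception. The curves have $m_i$ smooth branches with distinct tangents at
  the $i$-th point and no other singularities. If $n\ge2$, one point condition
  may be replaced by two lines. This is theorem \ref{enum-pos}.
\item If $n<0$ there are no rational curves of class $\beta$, and if $n=0$
  there are finitely many (proposition \ref{key}). The second statement is the
  analogue for $\bX$ of Clemens' finiteness conjecture; compare the
  expectations in \cite{DM}.
\item If $n=0$, the moduli space consists of just these finitely many curves,
  and the invariant counts them with positive multiplicities, if and only if
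  $\beta$ is not a proper multiple of the class of a rational curve. The
  multiplicities are then equal to one if $s\le8$ or if some $m_i$ is $1$ or
  $2$. This is theorem \ref{enum-zero}.
\item If $n\ge1$ and $s\ge1$ then, in terms of the invariants $N$ of blow-ups
  of $\PP^2$,
  \[ I_\beta(\pt^{\otimes n}) = \sum_{\substack{a+b=d\\ 0\le a<b}} (b-a)^2\,
     N_{d-m_1,\,(a-m_1,\,b-m_1,\,m_2,\dots,m_s)}, \]
  see theorem \ref{formula}.
\item Theorem \ref{exist} decides whether the curves exist. If all points,
  including the $n$ simple ones, are listed with decreasing multiplicities,
  then Cremona transformations reduce the question to the case $d\ge
  m_1+\dots+m_4$, where the answer is yes if and only if $d>2m_1$.
\end{itemize}
The enumerativity statements thus reach the same range as those of \cite{GP} in
the plane. What we do not settle concerns only $n=0$ and $s\ge9$: the
multiplicities when no $m_i$ is $1$ or $2$, and the precise correction in the
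multiple classes. See remark \ref{open}.

Our method is to move all blown-up points onto an elliptic quartic curve. In
the plane, the corresponding specialization to a cubic is used in \cite{GP},
where it is attributed to Koll\'ar and to Caporaso and Harris. In $\PP^3$,
Koll\'ar \cite{K2} used the elliptic quartic for curves through simple points,
and found the relation with the quadrics containing it. Brugall\'e and
Georgieva \cite{BG} derived from this the above formula for $\PP^3$ itself, and
Ding \cite{D} treated one blown-up point. With several multiple points we have
no transversality statement on the quadrics, so we compare the moduli spaces as
schemes. The further ingredients are the rigidity argument of section
\ref{quartic}, the collision of two points in section \ref{nonvanishing}, and
the deformation argument of section \ref{zero}. Numerical examples are given in
section \ref{examples}.


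\section{Preliminaries}\label{prelim}

We work over $\CC$, and all stable maps have genus zero. Let $B\subset
(\PP^3)^s$ be the space of $s$ distinct points $P=(P_1,\dots,P_s)$, and let
$\mathcal X\to B$ be the family of the blow-ups $\bX=\bX_P$. We write $H$ for
the hyperplane class, $E_i$ for the exceptional divisors, and
$\beta=(d;m_1,\dots,m_s)$ for the curve class with $H\cdot\beta=d$ and
$E_i\cdot\beta=m_i$. Set
\[ L=-\tfrac12K_{\bX}=2H-E_1-\dots-E_s,\qquad n(\beta)=L\cdot\beta. \]
Then $\Mb_{0,k}(\bX,\beta)$ has virtual dimension $2n(\beta)+k$. A class or a
curve with $n=0$ is called \emph{$K$-trivial}. Curves in an $E_i$ have $n>0$,
so $K$-trivial curves have $d>0$ and $m_i\ge0$.

Rational curves are irreducible, but may be singular. A stable map is
\emph{simple} if its domain is $\PP^1$ and it is birational onto its image. Its
normal sheaf $N_f$ is the cokernel of $df$. Note that a stable map with only
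one non-contracted component has no other component, provided that the marked
points have distinct images.

\emph{Very general} objects are taken generic over a countable field of
definition of everything chosen before. In particular, any part of a very
general collection is very general with respect to the rest. Unless stated
otherwise, $P$ is very general. For a fixed class $\beta$ our conclusions are
constructible conditions, so they then hold for general $P$.

\begin{definition}\label{enumdef}
Let $\beta$ have $d>0$ and $m_i\ge0$, and let $\mathcal T=\pt^{\otimes\nu}
\otimes(H^2)^{\otimes\lambda}$ with $2\nu+\lambda=2n(\beta)$. Choose very
general points and lines $V_j$ representing these classes, and let
$Z=\bigcap_jev_j^{-1}(V_j)$, a closed substack of
$\Mb_{0,\nu+\lambda}(\bX,\beta)$. We call $I_\beta(\mathcal T)$ \emph{weakly
enumerative} if $Z$ is finite and consists of simple maps, and
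\emph{enumerative} if moreover $Z$ is reduced.
\end{definition}

In the weakly enumerative case, the moduli space has the expected dimension
along $Z$. Hence it is a local complete intersection there, its virtual class
is its fundamental class \cite{BF}, and $I_\beta(\mathcal T)$ is the length of
$Z$. An enumerative invariant is therefore also enumerative in the sense of
\cite{G} definition 4.1. If there are no incidence conditions, we write the
invariant as $I_\beta(1)$.

\begin{lemma}\label{spec}
Let $P$ be very general and $P^0\in B$ arbitrary.
\begin{enumerate}
\item[(i)] Every stable map to $\bX_P$ specializes to a stable map to
  $\bX_{P^0}$. Two stable maps whose images meet specialize to two stable maps
  whose images meet.
\item[(ii)] If the images of all stable maps of class $\beta$ fill a subset of
  dimension at most one in $\bX_{P^0}$, the same holds in $\bX_P$.
\item[(iii)] If $\beta$ is $K$-trivial and $\Mb_{0,0}(\bX_{P^0},\beta)$ has an
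  isolated point which is a simple map, then $\beta$ is the class of a rational
  curve in $\bX_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relative moduli spaces $\Mb_{0,k}(\mathcal X/B,\beta)$, and their fibre
products over $\mathcal X$, are proper over $B$. An irreducible component whose
image contains $P$ therefore surjects onto $B$. This gives (i). Part (ii) is
the semicontinuity of fibre dimension for the image of the universal curve in
$\mathcal X$. In (iii), every component of the relative moduli space through
the given map has dimension at least $\dim B$ (\cite{K1} II.1.7), so it
dominates $B$. Being simple is an open condition.
\end{proof}

Recall that $f:\PP^1\to\bX$ is \emph{free} if $f^*T_{\bX}$ is globally
generated. The next lemma collects what we need about such maps. It holds for
every $P\in B$.

\begin{lemma}\label{free}
Let the $V_j$ be $\nu\ge1$ very general points and $\lambda$ very general
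lines. If a rational curve of class $\alpha$ meets all $V_j$, then
$2\nu+\lambda\le2n(\alpha)$. If equality holds, then:
\begin{enumerate}
\item[(i)] The pointed simple maps of class $\alpha$ with $f(x_j)\in V_j$ form
  a finite reduced scheme.
\item[(ii)] They are transverse to the $E_i$, and disjoint from any countably
  many curves that were fixed before the $V_j$.
\item[(iii)] If $\lambda=0$, they are immersions with
  $N_f\cong\OO(\nu-1)^{\oplus2}$. If moreover $\nu\ge2$, they are embeddings.
\end{enumerate}
\end{lemma}

\begin{proof}
A map through a very general point is free (\cite{K1} II.3.11). The space $M$
of free simple maps with $\nu+\lambda$ marked points is smooth of dimension
$2n(\alpha)+\nu+\lambda$, and the conditions have codimension $3\nu+2\lambda$.
Kleiman's transversality theorem for $M\to(\PP^3)^{\nu+\lambda}$ gives the
inequality and (i). It also shows that the solutions avoid any countably many
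nowhere dense closed subsets of $M$ fixed in advance. The evaluation map of the
universal free curve is smooth (\cite{K1} II.3.5). So a general free curve is
transverse to a given smooth divisor and misses a given curve, which proves
(ii).

For $\lambda=0$, the tangent space to the scheme in (i) is
$H^0(N_f(-\sum x_j))$. A sheaf of rank $2$ and degree $-2$ on $\PP^1$ without
sections is $\OO(-1)^{\oplus2}$, which gives the first claim of (iii). If
$\nu\ge2$ then $f^*T_{\bX}$ is ample, so the general deformation of $f$ is an
embedding (\cite{K1} II.3.14). Hence so is $f$.
\end{proof}


\section{Specialization to an elliptic quartic}\label{quartic}

Let $\Gamma\subset\PP^3$ be a smooth elliptic quartic, the base locus of a
pencil of quadrics. The members of the pencil are smooth along $\Gamma$, and
are either smooth or cones. For $A\in\Pic^2\Gamma$, the lines spanned by the
divisors in $|A|$ sweep out a member $Q_A$. This defines a double cover
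$\Pic^2\Gamma\to\PP^1$ identifying $A$ with $H-A$, and $Q_A$ is a cone exactly
if $2A=H$ (cf.\ \cite{K2} section 1).

We call $P\in B$ \emph{special} if the $P_i$ lie on such a curve $\Gamma$ and
$H,P_1,\dots,P_s$ are linearly independent in $\Pic\Gamma$. Very general points
of $\Gamma$ are special. The strict transforms $\bQ$ of the quadrics then form
a pencil in $|L|$ whose base locus is the strict transform $\bG\cong\Gamma$,
and
\begin{equation}\label{inj}
\Pic\bX\longrightarrow\Pic\bG\quad\text{is injective.}
\end{equation}
If $Q=Q_A$ is smooth, let $F$ and $G$ be its rulings, with $F|_\Gamma=A$. We
write classes on $\bQ$ as $(a,b;m_1,\dots,m_s)=aF+bG-\sum m_iE_i|_{\bQ}$. The
curve $\bG$ is anticanonical on $\bQ$.

The following proposition replaces the torus action used in \cite{G}.

\begin{proposition}\label{key}
Let $P$ be special or very general.
\begin{enumerate}
\item[(i)] Every rational curve $C\subset\bX$ has $n(C)\ge0$.
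\item[(ii)] Every $K$-trivial class contains only finitely many rational
  curves.
\item[(iii)] If two $K$-trivial rational curves meet, their classes are
  proportional.
\end{enumerate}
If $P$ is special, every $K$-trivial rational curve is disjoint from $\bG$ and
lies on a unique member $\bQ$ of the pencil. This member is smooth, the curve
has class $(a,b;m_1,\dots,m_s)$ with $a\ne b$, and the kernel of
$\Pic\bQ\to\Pic\bG$ has rank one.
\end{proposition}

\begin{proof}
Let $P$ be special. As $\bG$ is not rational, some member of the pencil does
not contain $C$. This proves (i). If $n(C)=0$ then $C$ is disjoint from this
member, hence from $\bG$. The unique member $\bQ$ through a point of $C$ must
then contain $C$.

For (ii), let $W\subset\bX$ be the union of the images of all stable maps of
the given class. It is closed. By (i), all components of these maps are
$K$-trivial, so $W\cap\bG=\emptyset$. In particular $W\neq\bX$. A surface in
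$W$ would be a non-zero effective divisor restricting trivially to $\bG$,
contrary to \eqref{inj}. So $\dim W\le1$.

If the quadric containing $C$ were a cone, we would have $2C\sim dH-2\sum
m_iE_i$ on $\bQ$, again contradicting \eqref{inj}. So $\bQ$ is smooth. The
subgroup $\Pic\bX\subset\Pic\bQ$ consists of the classes with $a=b$. It has
corank one and injects into $\Pic\bG$. Thus the kernel of
$\Pic\bQ\to\Pic\bG$ has rank at most one and meets this subgroup trivially. It
contains the classes of all $K$-trivial rational curves on $\bQ$. Two such
curves that meet lie on the same member of the pencil, so (iii) follows.

For very general $P$, apply lemma \ref{spec} with $P^0$ special. In (iii), the
two limits form a connected union of $K$-trivial rational curves, all of which
therefore have proportional classes.
\end{proof}

\begin{corollary}\label{prim}
Let $P$ be special or very general. If $\beta$ is $K$-trivial and primitive,
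then $\Mb_{0,0}(\bX,\beta)$ is finite and consists of simple maps.
\end{corollary}

\begin{proof}
By (i) and (iii), every curve in the image of a stable map has class a positive
integer multiple of $\beta$. So the map is simple, and (ii) applies.
\end{proof}

We will need to know that the curves stay on their quadric even
infinitesimally.

\begin{lemma}\label{stay}
Let $P$ be special and let $f:\PP^1\to\bQ\subset\bX$ be a $K$-trivial simple
map. Then every deformation $\varphi:\PP^1_T\to\bX$ of $f$ over a local
Artinian scheme $T$ factors through $\bQ$.
\end{lemma}

\begin{proof}
Compose $\varphi$ with the morphism $\bX\setminus\bG\to\PP^1$ given by the
pencil. The result lands in an affine open set, so it comes from a point
$t\in\PP^1(T)$. Thus $\varphi$ maps to the corresponding smooth family
$\bQ_t\to T$. Its first ruling defines $A_t\in(\Pic^2\Gamma)(T)$, and $t$ is
the image of $A_t$.

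The sheaf $\varphi_*\OO$ is a perfect complex on $\bQ_t$ that vanishes near
$\bG\times T$. Its determinant is therefore trivial on $\bG\times T$. On the
closed fibre this determinant has the class $(a,b;m_1,\dots,m_s)$ of $f$, and
line bundles on $\bQ$ deform uniquely since $H^1(\OO_{\bQ})=0$. Hence
\begin{equation}\label{period}
aA_t+b(H-A_t)=\sum m_iP_i
\end{equation}
in $(\Pic\Gamma)(T)$. As $a\ne b$, multiplication by $a-b$ is \'etale. So $A_t$
is constant, and so is $t$.
\end{proof}


\section{Enumerative significance --- the case $n>0$}\label{positive}

The idea of the proof is that the point conditions leave no freedom to the
components of a reducible curve, which therefore cannot meet each other. To
allow lines as conditions, we need one more dimension estimate.

\begin{lemma}\label{bend}
Let $P$ be special or very general. The simple maps of a class $\alpha$ with
$n(\alpha)=1$ form a space of dimension at most two.
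\end{lemma}

\begin{proof}
Suppose that a component has dimension at least three. If its curves covered
$\bX$, the general one would be free, and the dimension would be two. So they
sweep out a surface $S$, and there is a positive-dimensional family of them
through two very general points $y_1,y_2\in S$. By proposition \ref{key} (ii),
these points lie on no $K$-trivial rational curve.

We use bend and break. Take a non-constant family of two-pointed stable maps
with $f(x_j)=y_j$ over a smooth complete curve, with simple general member, and
resolve its total space. The two marked sections are disjoint. They are
contracted by the generically finite map to $S$, so they have negative
self-intersection. If they met the same component in every fibre, we could
contract all other components without changing their self-intersections. But
the self-intersections of two disjoint sections of a $\PP^1$-bundle add up to
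zero.

So in some fibre a node separates $x_1$ from $x_2$. By stability, neither side
is contracted. Hence the side of $x_j$ has a non-contracted component whose
image contains $y_j$, and this component has $n\ge1$. Proposition \ref{key} (i)
now gives $n(\alpha)\ge2$, a contradiction.
\end{proof}

\begin{theorem}\label{enum-pos}
Let $s$ be arbitrary, let $P$ be special or very general, and let
$\beta=(d;m_1,\dots,m_s)$ with $d>0$, $m_i\ge0$ and $n=n(\beta)\ge1$.
\begin{enumerate}
\item[(i)] The invariant $I_\beta(\pt^{\otimes n})$ is enumerative. The curves
  it counts are smooth in $\bX$, transverse to the $E_i$, and have normal
  bundle $\OO(n-1)^{\oplus2}$.
\item[(ii)] If $n\ge2$, then $I_\beta(\pt^{\otimes(n-1)}\otimes H^2\otimes
  H^2)$ is enumerative.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $q_j$ be the given points, and let $f$ be a stable map satisfying the
conditions. Write its image cycle as $\sum a_kC_k$ with distinct rational
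curves $C_k$, and set $J_k=\{j\;;\;q_j\in C_k\}$. We have
\begin{equation}\label{count}
|J_k|\le n(C_k)\le a_k\,n(C_k),\qquad \sum_k a_k\,n(C_k)=n,
\end{equation}
by lemma \ref{free} if $J_k\ne\emptyset$, and by proposition \ref{key} (i)
otherwise. Call $C_k$ \emph{tight} if $|J_k|=n(C_k)$. A tight curve belongs to
a countable set of curves that depends only on the $q_j$ with $j\in J_k$. This
follows from lemma \ref{free} (i) if $J_k\ne\emptyset$, and from proposition
\ref{key} (ii) otherwise.

(i) Every $q_j$ lies on some $C_k$, so $\sum|J_k|\ge n$. By \eqref{count} all
$C_k$ are tight, the $J_k$ are disjoint, and $a_k=1$ if $J_k\ne\emptyset$. Say
$J_1\ne\emptyset$. The other $C_k$ belong to a countable set that is
independent of the $q_j$ with $j\in J_1$. By lemma \ref{free} (ii), $C_1$ meets
none of them. As the image of $f$ is connected, it is $C_1$, and $f$ is simple.

Lemma \ref{free} now gives all assertions except that $f$ is an embedding when
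$n=1$. If $P$ is special, then $f$ misses $\bG$ by lemma \ref{free} (ii). The
pencil $|\bQ|$ thus induces a morphism $\PP^1\to\PP^1$ of degree $n=1$ which
factors through $f$, so $f$ is an embedding. In $\Mb_{0,1}(\mathcal X/B,\beta)$
the maps that are not embeddings of $\PP^1$ form a closed subset. Its image
under the proper evaluation map is closed in $\mathcal X$, and we have just
found a point outside it. This proves the claim for very general $P$.

(ii) Now $\sum|J_k|\ge n-1$. Tight curves miss the two very general lines, so
some curve, say $C_1$, is not tight. By \eqref{count} it is the only one, we
have $n(C_1)=|J_1|+1$ and $a_1=1$, and the $J_k$ are disjoint. Moreover $C_1$
meets both lines.

Suppose that $J_1=\emptyset$. By lemma \ref{bend} and Kleiman's theorem, $C_1$
then belongs to a countable set that depends only on the lines. Since $n\ge2$,
there is a tight curve $C_2$ with $J_2\ne\emptyset$. By lemma \ref{free} (ii)
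it meets no other $C_k$, contradicting connectedness. So $J_1\ne\emptyset$, and
lemma \ref{free} applies to $C_1$ with $\nu=|J_1|$ and $\lambda=2$. As before,
$C_1$ meets no other $C_k$, the map $f$ is simple, and the scheme of solutions
is finite and reduced.
\end{proof}

Part (i) says that the curves in $\PP^3$ have $m_i$ smooth branches with
distinct tangents at $P_i$ and are smooth elsewhere. Four lines are in general
too many: Gathmann found $I_{(4;2,2,2)}((H^2)^{\otimes4})=-1$.

For $\beta$ as in the theorem, let $\hat\beta=(d;m_1,\dots,m_s,1,\dots,1)$ be
the $K$-trivial class on the blow-up in $s+n$ points obtained by appending $n$
ones. The equality in the next corollary is a case of known blow-up formulas
(\cite{G} corollary 3.2, \cite{Hu}).

\begin{corollary}\label{hat}
The invariant $I_{\hat\beta}(1)$ is enumerative and equal to
$I_\beta(\pt^{\otimes n})$.
\end{corollary}

\begin{proof}
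The class $\hat\beta$ is primitive, so corollary \ref{prim} applies. By theorem
\ref{enum-pos} (i), the simple maps of class $\hat\beta$ are exactly the strict
transforms of the curves counted by $I_\beta(\pt^{\otimes n})$. Their normal
bundles are $\OO(-1)^{\oplus2}$, so they are reduced points of the moduli
space.
\end{proof}

\begin{remark}
The enumerativity of $I_\beta(\pt^{\otimes n})$ for $n\ge1$ also holds if
$\PP^3$ is replaced by a smooth Fano threefold $V$ with $-K_V=2D$ such that two
members of $|D|$ meet transversally. Examples are the two other homogeneous
threefolds of even index, $(\PP^1)^3$ and the flag variety. The intersection
$\Gamma$ of the two members is an elliptic curve. Take $L=D-\sum E_i$, and
specialize to points of $\Gamma$ that are independent modulo the image of
$\Pic V$. A divisor disjoint from $\bG$ is then linearly equivalent to the
pull-back of an effective divisor of degree zero on $V$, so it is zero. Hence
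proposition \ref{key} (i) and (ii) hold with the same proof. Apart from lemma
\ref{free}, where generic smoothness replaces Kleiman's theorem for
$\lambda=0$, nothing else was used.
\end{remark}


\section{Calculation of the invariants}\label{calc}

As in \cite{GP}, let $N_{c,(\mu_1,\dots,\mu_r)}$ be the Gromov-Witten invariant
of the plane blown up in $r$ points, for the class of degree $c$ with
multiplicities $\mu_i$, with $3c-\sum\mu_i-1$ point conditions. It is unchanged
if a point condition is traded for a multiplicity $1$, and it vanishes if $c>0$
and some $\mu_i$ is negative (\cite{GP} section 3). Projection from $P_1$
identifies a blown-up quadric with a blown-up plane, in such a way that
\begin{equation}\label{proj}
(a,b;m_1,\dots,m_s)\quad\text{becomes}\quad
(a+b-m_1;\;a-m_1,\,b-m_1,\,m_2,\dots,m_s).
\end{equation}

\begin{theorem}\label{formula}
Let $\beta=(d;m_1,\dots,m_s)$ with $s\ge1$, $d>0$, $m_i\ge0$ and
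$n=n(\beta)\ge1$. Then
\[ I_\beta(\pt^{\otimes n}) = \sum_{\substack{a+b=d\\ 0\le a<b}} (b-a)^2\,
   N_{d-m_1,\,(a-m_1,\,b-m_1,\,m_2,\dots,m_s)}. \]
\end{theorem}

\begin{proof}
By corollary \ref{hat} we may replace $\beta$ by $\hat\beta$. Changing
notation, we thus assume that $\beta$ is $K$-trivial with $s\ge2$ and $m_s=1$.
We have to show that $I_\beta(1)$ is the sum of $(b-a)^2$ times the invariant
of the class $\gamma'=(a,b;m_1,\dots,m_{s-1})$ on a quadric blown up in $s-1$
points.

Take $P$ special. By corollary \ref{prim}, $I_\beta(1)$ is the length of
$\Mb_{0,0}(\bX,\beta)$. By proposition \ref{key}, each map in this scheme lies
on a smooth member of the pencil and has a class $\gamma=(a,b;m_1,\dots,m_s)$
there. We can number the rulings uniquely so that $a<b$. The class
$A=F|_\Gamma$ then solves \eqref{period}. For given $a<b$ this equation has
$(b-a)^2$ solutions, and none of them has $2A=H$, by \eqref{inj}. Lemma
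\ref{stay} now gives an equality of schemes
\[ \Mb_{0,0}(\bX,\beta)=\coprod_{a<b}\;\coprod_A\;\Mb_{0,0}(\bQ_A,\gamma). \]

Let $S$ be the blow-up of $Q_A$ in $P_1,\dots,P_{s-1}$. We claim that blowing
down induces an isomorphism
$\Mb_{0,0}(\bQ_A,\gamma)\cong\Mb_{0,0}(S,\gamma')$. The right hand side is then
finite and consists of simple maps, so its length is the invariant of
$\gamma'$, and the theorem follows from \eqref{proj}.

To construct the inverse, let $\varphi$ be a family of stable maps of class
$\gamma'$ to $S$ over a local Artinian scheme $T$. We have
$\Gamma\cdot\gamma'=1$ on $S$, and no component maps onto $\Gamma$. No
component is contracted into $\Gamma$ either, because a maximal contracted
subcurve meets at least three other components, and each of them would
contribute to $\Gamma\cdot\gamma'$. Hence $\varphi^{-1}(\Gamma)$ is a section
$\sigma$ of the family of curves. Restricting $\det R\varphi_*\OO\cong
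\OO(\gamma')$ to $\Gamma\times T$ shows that the graph of $\varphi\circ\sigma$
has class $\gamma'|_\Gamma$, which is $P_s$ by \eqref{period}. As $\Gamma$ is
elliptic, $\varphi\circ\sigma$ is the constant map to $P_s$. So
$\varphi^{-1}(P_s)=\sigma$ is a Cartier divisor, and $\varphi$ lifts uniquely
to a family of class $\gamma$ in $\bQ_A$.
\end{proof}


\section{A non-vanishing theorem}\label{nonvanishing}

We now determine the $K$-trivial classes that contain a rational curve. The
curves will be constructed on the quadrics, which we regard as blown-up planes.
We therefore start with an auxiliary existence statement for plane curves with
multiple points on a cubic.

Let $r\ge10$, and let $h,e_1,\dots,e_r$ be the usual basis of the Picard
lattice of a blown-up plane. Let $\Lambda$ be the lattice of classes
$\gamma=(c;\mu_1,\dots,\mu_r)=ch-\sum\mu_ie_i$ with $3c=\sum\mu_i$. We call $c$
the degree. The classes $\alpha_0=h-e_1-e_2-e_3$ and $\alpha_i=e_i-e_{i+1}$ are
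a basis of $\Lambda$. They are the simple roots of the Kac-Moody root system
$E_r$, whose Weyl group $W$ is generated by the permutations and the quadratic
transformation. The roots of degree zero are the $e_i-e_j$. We use the
following facts (\cite{Kac} \S\S1.3, 5.1--5.4).
\begin{itemize}
\item[(R1)] Simple reflections carry a positive real root, through positive
  roots, to a simple root.
\item[(R2)] The positive imaginary roots are the $W$-translates of the non-zero
  non-negative combinations $\gamma$ of simple roots with connected support and
  $\gamma\cdot\alpha_i\ge0$ for all $i$. Such a $\gamma$ has the least height
  in its orbit.
\item[(R3)] A positive root that is not simple is the sum of a positive root
  and a simple root.
\end{itemize}
The coefficients of $\gamma$ in the simple roots are $c$, $c-\mu_1$,
$2c-\mu_1-\mu_2$, and $\mu_{i+1}+\dots+\mu_r$ for $i\ge3$. So (R2) shows that
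$\gamma\in\Lambda$ is a root if
\begin{equation}\label{chamber}
c>0,\quad\text{all }\mu_i\ge0,\quad\text{and any three of the $\mu_i$ have sum
at most }c.
\end{equation}

For a smooth plane cubic $\Gamma$ and $p\in\Gamma^r$, define
$\chi_p:\Lambda\to\Pic^0\Gamma$ by $\chi_p(\gamma)=ch-\sum\mu_ip_i$. The map
$p\mapsto\chi_p$ from $\Gamma^r$ to $\Hom(\Lambda,\Pic^0\Gamma)$ is a translate
of an isogeny.

\begin{definition}
A class $\gamma\in\Lambda$ of degree $c>0$ is \emph{realized} if there are
$\Gamma$ and $p$ with $\ker\chi_p=\ZZ\gamma$, and a rational plane curve of
degree $c$ with multiplicity $\mu_i$ at $p_i$ for all $i$.
\end{definition}

The condition on the kernel forces the $p_i$ to be distinct, and no three of
them to be collinear unless $\gamma$ is the class of that line. Applying a
quadratic transformation, we see that \emph{a simple reflection of a realized
class is realized if it has positive degree}. The next lemma gives a second way
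to produce realized classes. It is in the spirit of the degeneration of
Abramovich and Bertram \cite{AB}.

\begin{lemma}\label{collide}
If $\gamma'=(c;\mu_1,\dots,\mu_r)$ is realized and $\mu_1>\mu_2$, then
$\gamma=(c;\mu_1-1,\mu_2+1,\mu_3,\dots,\mu_r)$ is realized.
\end{lemma}

\begin{proof}
Fix the cubic $\Gamma$ of a realization of $\gamma'$.

\underline{Step 1: A parameter space.} Let $\Sigma(\gamma')$ be the space of
tuples $(p,f,D_1,\dots,D_r)$, where $p\in\Gamma^r$, where $f$ is a simple map
of degree $c$ to $\PP^2$, and where the $D_i$ are effective divisors of degree
$\mu_i$ on $\PP^1$ such that $\sum D_i=f^*\Gamma$ and $f$ maps the scheme $D_i$
to the point $p_i$. The $p_i$ need not be distinct. If they are, then these
tuples are just the rational curves with multiplicities $\mu_i$ at $p_i$.

The maps $f$ depend on $3c-1$ parameters, and the decompositions of $f^*\Gamma$
form a finite flat cover of their moduli space. The points $p_i$ add $r$
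parameters. The condition that $f:D_i\to\Gamma$ be constant equal to $p_i$ is
locally given by $\mu_i$ equations. So all components of $\Sigma(\gamma')$ have
dimension at least $r-1$.

The space $\Sigma(\gamma')$ maps to $T(\gamma')=\{p\;;\;\chi_p(\gamma')=0\}$,
which has pure dimension $r-1$. The fibres are finite. Indeed, the curves in a
fibre cut out the fixed divisor $\sum\mu_ip_i$ on $\Gamma$. So do their limits,
since these are unions of rational curves and cannot contain $\Gamma$. A
complete family of positive dimension would cover the plane, and so contain a
curve through a further point of $\Gamma$. Consequently \emph{every component
of $\Sigma(\gamma')$ dominates a component of $T(\gamma')$}. The same holds for
$\gamma$.

\underline{Step 2: A point where $p_1=p_2$.} Let $T'\subset T(\gamma')$ be the
component containing the given realization $p$. We claim that there is a
$p^0\in T'$ with
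\[ \ker\chi_{p^0}=\ZZ\gamma'+\ZZ\alpha_1. \]
The image of $T'$ in $\Hom(\Lambda,\Pic^0\Gamma)$ consists of all $\chi$ that
agree with $\chi_p$ on $\Lambda\cap\QQ\gamma'$. Now $\chi_p$ induces an
injection on the finite cyclic group $(\Lambda\cap\QQ\gamma')/\ZZ\gamma'$. This
group embeds in the torsion subgroup of $\Lambda/(\ZZ\gamma'+\ZZ\alpha_1)$,
which is cyclic because $\alpha_1$ is primitive. An injection of a subgroup of
a finite cyclic group into $\Pic^0\Gamma$ extends to an injection of the whole
group. Sending a basis of the free part to independent points proves the claim.

\underline{Step 3: Passing to the limit.} Take a curve in $\Sigma(\gamma')$
whose image in $T'$ tends to $p^0$. The limit stable map cuts out
$\sum\mu_ip_i^0$ on $\Gamma$. Each curve in its image therefore cuts out a
divisor supported on the $p_i^0$, and so defines an element of
$\ker\chi_{p^0}$. All such elements have degree divisible by $c$. Hence the
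limit is a simple map $f$. Taking limits of the $D_i$ as well, we get a point
$(p^0,f,D_1,\dots,D_r)\in\Sigma(\gamma')$.

As $\deg D_1>\deg D_2$, some point $x$ has larger multiplicity in $D_1$ than in
$D_2$. Since $p_1^0=p_2^0$, both $D_1-x$ and $D_2+x$ are contained in the
scheme $f^{-1}(p_1^0)$. Replacing $D_1,D_2$ by them gives a point of
$\Sigma(\gamma)$ over $p^0$. By step 1, a component of $\Sigma(\gamma)$
dominates a component $T$ of $T(\gamma)$ that contains $p^0$. For very general
$p\in T$, the kernel of $\chi_p$ consists of the classes on which $\chi$
vanishes along all of $T$. These lie in $\QQ\gamma$ and in
$\ker\chi_{p^0}=\ZZ\gamma+\ZZ\alpha_1$. So the kernel is $\ZZ\gamma$, and
$\gamma$ is realized.
\end{proof}

\begin{lemma}\label{roots}
Every root of positive degree is realized.
\end{lemma}

\begin{proof}
The class of a line through three of the points is realized. In the chain
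provided by (R1) for a real root, stop before the degree first becomes zero.
The last member is $\alpha_0$ or the quadratic transform of some $e_i-e_j$, so
it is such a line. Reflecting back, we realize all real roots of positive
degree.

Positive imaginary roots and all their $W$-translates have positive degree, so
for them the property depends only on the orbit. We use induction on the
height, and may assume $\gamma\cdot\alpha_i\ge0$ for all $i$ by (R2). By (R3)
there is a simple root $\alpha$ such that $\gamma-\alpha$ is a positive root.
All simple roots of $E_r$ are conjugate, so $w\alpha=\alpha_1$ for some
$w\in W$. The root $\gamma'=w(\gamma-\alpha)$ has the same positive degree as
$w\gamma$. It is realized, either because it is real or by induction. Its
multiplicities satisfy
$\mu_1-\mu_2=\gamma'\cdot\alpha_1=\gamma\cdot\alpha+2>0$. By lemma
\ref{collide}, $w\gamma=\gamma'+\alpha_1$ is realized, and hence so is
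$\gamma$.
\end{proof}

We return to $\bX$, with $P$ very general. The countably many $K$-trivial
rational curves miss any further very general point. So we can append zero
multiplicities at will, and assume $s\ge9$. For $\beta=(d;m_1,\dots,m_s)$ set
$\kappa=d-m_1-m_2-m_3-m_4$ and
\[ \mathrm{Cr}(\beta)=(d+2\kappa;\;m_1+\kappa,\dots,m_4+\kappa,\,
   m_5,\dots,m_s). \]

\begin{theorem}\label{exist}
Let $\beta$ be $K$-trivial with $d>0$ and $m_1\ge\dots\ge m_s\ge0$.
\begin{enumerate}
\item[(i)] If $\kappa<0$ and $\beta$ is not the class $(1;1,1,0,\dots,0)$ of a
  line, then $\beta$ is the class of a rational curve if and only if
  $\mathrm{Cr}(\beta)$ is.
\item[(ii)] If $\kappa\ge0$, then $\beta$ is the class of a rational curve if
  and only if $d>2m_1$.
\end{enumerate}
\end{theorem}

Since (i) lowers the degree, this decides the question for every class. We stop
with a negative answer as soon as $d\le0$ or some $m_i<0$.

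\begin{proof}
(i) The cubic Cremona transformation centred at $P_1,\dots,P_4$ maps $\bX$ to
another very general blow-up. It is an isomorphism outside the six lines
joining these points, and acts by the involution $\mathrm{Cr}$ on the classes
of curves that miss these lines (\cite{G} lemma 6.2 and its proof). By
proposition \ref{key} (iii), a $K$-trivial rational curve meeting one of the
lines has proportional class. It then lies in every plane containing the line,
so it is the line. As $\mathrm{Cr}$ changes the sign of the six line classes,
neither $\beta$ nor $\mathrm{Cr}(\beta)$ is one of them, and (i) follows.

(ii) Suppose that $\beta$ is the class of a rational curve. Specializing, we
find a rational curve of proportional class for special $P$. As both
inequalities are homogeneous, we may assume that its class is $\beta$. It has
class $(a,b;m_1,\dots,m_s)$ on a smooth $\bQ$, with $a<b$. It is not a line,
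since $\kappa\ge0$. Intersecting it with the rulings through $P_1$ gives
$a\ge m_1$. So $d=a+b>2m_1$.

Conversely, let $d>2m_1$. Set $a=\lfloor(d-1)/2\rfloor\ge m_1$ and $b=d-a$. We
claim that, with $r=s+1$, the class
\[ \gamma=(d-m_1;\;a-m_1,\,b-m_1,\,m_2,\dots,m_s)\in\Lambda \]
is realized. There are three cases.

\underline{Case 1: $m_2+m_3\le a$.} The sum of three multiplicities is at most
one of $m_2+m_3+m_4$, $(b-m_1)+m_2+m_3$ and $(a-m_1)+(b-m_1)+m_2$. Each of
these is at most $d-m_1$. So \eqref{chamber} holds, and lemma \ref{roots}
applies.

\underline{Case 2: $m_2+m_3>a$ and $m_4+m_5\le a$.} Put
$u=d-m_1-m_2-m_3\ge m_4$. The quadratic transformation at the multiplicities
$b-m_1,m_2,m_3$ turns $\gamma$, up to order, into
\[ (u+a;\;u,\,a-m_3,\,a-m_2,\,a-m_1,\,m_4,\dots,m_s). \]
Any two multiplicities other than $u$ have sum at most $a$. So a triple
containing $u$, or an $m_j\le u$, has sum at most $u+a$. The remaining triple
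has sum $3a-d+u\le u+a$. Thus \eqref{chamber} holds for the transformed class,
and $\gamma$ is a root.

\underline{Case 3: $m_4+m_5>a$.} Then $d\le2(m_4+m_5)\le m_1+\dots+m_4\le d$.
So $d=4\mu$, where $\mu=m_1$. If there are exactly eight non-zero $m_i$, they
all equal $\mu$, and $\gamma=\mu\,(3h-e_1-\dots-e_9)+\alpha_1$. This is a real
root of the affine system $E_9$ (\cite{Kac} proposition 6.3), so it is
realized. In general we obtain $(m_2,\dots,m_s)$ from $(\mu,\dots,\mu,0,\dots,
0)$ by moving units, one at a time, from the positions $2,\dots,8$ to later
ones. Each move goes from a larger to a smaller entry. So $\gamma$ is realized
by lemma \ref{collide}.

Now take a realization of $\gamma$. The line through $p_1,p_2$ contains no
other $p_j$. Contracting it in the blown-up plane gives $\PP^1\times\PP^1$
blown up in $s$ distinct points of an elliptic quartic $\Gamma$. By
\eqref{proj}, we get a rational curve of class $(a,b;m_1,\dots,m_s)$ on this
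surface, and this class generates the kernel of the restriction to $\Gamma$.
Since $a\ne b$, \eqref{inj} holds. So the $s$ points of $\PP^3$ are special,
and our curve has class $\beta$ in their blow-up. It is isolated by proposition
\ref{key} (ii), and lemma \ref{spec} (iii) finishes the proof.
\end{proof}

By corollary \ref{hat} we obtain:

\begin{corollary}\label{nonzero}
For $d>0$, $m_i\ge0$ and $n=n(\beta)\ge1$, the invariant
$I_\beta(\pt^{\otimes n})$ is non-zero if and only if $\hat\beta$ passes the
test of theorem \ref{exist}. \hfill$\Box$
\end{corollary}


\section{Enumerative significance --- the case $n=0$}\label{zero}

Here there is no point condition to make the curves free, and we have to move
the blown-up points instead. For curves with a double point we do this inside a
fixed quadric, but off the elliptic curve. The result is the analogue of the
case of a multiplicity two in \cite{GP} theorem 4.1.

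\begin{proposition}\label{double}
If $\beta$ is $K$-trivial and primitive with $m_1=2$, then $I_\beta(1)$ is
enumerative.
\end{proposition}

\begin{proof}
By corollary \ref{prim} and properness, there is an open set $B^\circ\subset B$
containing all special configurations, over which the relative moduli space $M$
of class $\beta$ is finite and consists of simple maps. Each component $M_0$ of
$M$ has dimension at least $3s$, so it surjects onto $B^\circ$. It suffices to
find a smooth point of $M$ on $M_0$. For then $M$ is generically reduced, and
so its general fibre is reduced.

Choose $f_0\in M_0$ over a special configuration, and let $Q$ be the smooth
quadric containing it. On $M_0$, the condition that all $P_i$ lie on $Q$ is
given by $s$ equations. On this locus, the condition that $f$ factor through
the strict transform $S$ of $Q$ is one further equation, since $f^*L$ has
degree zero. So we find an irreducible $Y\subset M_0$ through $f_0$, with
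$\dim Y\ge2s-1$, on which both conditions hold.

\underline{Step 1: The general $f\in Y$ is an immersion.} The map $Y\to
Q^{s-1}$ given by $P_2,\dots,P_s$ has positive-dimensional fibres. Along a
curve in a fibre the point $P_1$ moves, since $M$ is finite over $B^\circ$. Let
$S'$ be the blow-up of $Q$ in $P_2,\dots,P_s$, and let $f'$ be the map to $S'$
induced by $f$. Its image is singular at $P_1$. So the images move as well, and
they cover $S'$. The general $f'$ in this family is therefore free. Now
$f'^*T_{S'}$ has degree $m_1=2$ and receives a non-zero map from
$T_{\PP^1}=\OO(2)$. It follows that $f'^*T_{S'}=\OO(2)\oplus\OO$ and that $f'$
is an immersion. Hence so is $f$.

\underline{Step 2: Moving $P_1$ fills the obstruction space.} For $f\in Y$ the
bundle $f^*K_S$ is trivial. Contraction with a generator $\Omega$ gives a map
$f^*T_S\to\omega_{\PP^1}$. If $f$ is an immersion, it identifies the normal
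bundle $N_{f/S}$ with $\omega_{\PP^1}$. Consider
\[ \rho:\;T_{P_1}Q\longrightarrow H^1(S,T_S)\longrightarrow H^1(f^*T_S)
   \longrightarrow H^1(\omega_{\PP^1})=\CC, \]
where the first arrow is the Kodaira-Spencer map for moving $P_1$. Up to the
choice of $\Omega$, this is a section of a vector bundle on $Y$. The
Kodaira-Spencer class of $v$ is represented by a local vector field extending
$v$, which acquires a pole along the exceptional curve. So, up to sign,
$\rho(v)$ is the sum of the residues of $f^*(\iota_v\Omega)$ at the points over
$P_1$.

At $f_0$ we can take for $\Omega$ the $2$-form on $S$ with a simple pole along
$\bG$. In coordinates at $P_1$ with $\Gamma=\{x=0\}$, it is
$g\,dx\wedge dy/x$ with $g(P_1)\ne0$. Since $f_0$ misses $\bG$, the function
$f_0^*x$ vanishes to total order $m_1$ at the points over $P_1$. Thus
$\rho(\partial_y)=\pm m_1g(P_1)\ne0$. Hence $\rho\ne0$ at the general point of
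$Y$.

\underline{Step 3: Conclusion.} For general $f\in Y$ we have an exact sequence
\[ 0\to N_{f/S}\to N_f\to\OO_{\PP^1}\to0. \]
So $H^1(N_{f/S})$ surjects onto $H^1(N_f)=H^1(f^*T_{\bX})$. By steps 1 and 2,
the Kodaira-Spencer map $T_PB\to H^1(f^*T_{\bX})$ is surjective. This means
that $H^1(f^*T_{\mathcal X})=0$, so $M$ is smooth at $f$.
\end{proof}

For at most eight points we can describe all $K$-trivial classes, including the
multiple ones.

\begin{proposition}\label{eight}
Let $s\le8$. The $K$-trivial rational curves in $\bX$ are smooth and pairwise
disjoint, with normal bundle $\OO(-1)^{\oplus2}$. For a $K$-trivial class
$\beta$ with $d>0$, their number is
\[ R_\beta=\begin{cases}
   d^2+4-2\sum m_i^2&\text{if this is the square of an integer,}\\
   0&\text{otherwise,}\end{cases} \]
and $I_\beta(1)=\sum_{k\mid\beta}k^{-3}R_{\beta/k}$.
\end{proposition}

\begin{proof}
First let $P$ be special, and let $C\subset\bQ$ be such a curve, of class
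$\gamma=(a,b;m_1,\dots,m_s)$ with $a<b$. We have $\bG^2=8-s\ge0$ and
$\gamma\cdot\bG=0$, and $\gamma$ is not proportional to $\bG$. So $\gamma^2<0$
by the Hodge index theorem. By adjunction, $C$ is a smooth $(-2)$-curve. Any
other $K$-trivial rational curve on $\bQ$ would have proportional class, hence
negative intersection with $C$. So the curves are pairwise disjoint. By lemma
\ref{stay}, $H^0(N_{C/\bX})=H^0(N_{C/\bQ})=0$, and thus
$N_{C/\bX}=\OO(-1)^{\oplus2}$.

The equation $\gamma^2=-2$ reads $(b-a)^2=d^2+4-2\sum m_i^2$. Conversely,
assume that it holds with $a<b$, and let $A$ be one of the $(b-a)^2$ solutions
of \eqref{period}. On $\bQ_A$ we have an exact sequence
\[ 0\to\OO(\gamma+K)\to\OO(\gamma)\to\OO_{\bG}\to0. \]
As $d>0$, both $H^2(\gamma+K)$ and $H^2(\gamma)$ vanish. So $h^1(\gamma)\ge1$,
and $\chi(\gamma)=0$ shows that $\gamma$ is effective. Since $\bG$ is nef, each
component of a divisor in $|\gamma|$ is either $\bG$ or disjoint from it. They
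cannot all be $\bG$, because $a\ne b$. A component disjoint from $\bG$ has
class a positive multiple of the primitive class $\gamma$, so it is the whole
divisor. It has arithmetic genus zero. This proves the formula for $R_\beta$.

Each of these curves $C$ deforms uniquely with $P$. If $f$ is a stable map onto
$C$, then $H^0(f^*N_{C/\bX})=0$. So, order by order, every deformation of $f$
in $\mathcal X$ maps to the deformation of $C$. By lemma \ref{spec} (i), the
$K$-trivial rational curves for very general $P$ are therefore exactly the
deformations of those for special $P$, and they are again disjoint. The last
formula holds because $k$-fold covers of such a curve contribute $k^{-3}$
(\cite{G} example 8.5).
\end{proof}

We can now state the result that extends \cite{G} theorem 6.4, together with
theorem \ref{enum-pos}, to any number of points.

\begin{theorem}\label{enum-zero}
Let $s$ be arbitrary, and let $\beta$ be $K$-trivial with $d>0$ and $m_i\ge0$.
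Then $I_\beta(1)$ is weakly enumerative if and only if $\beta$ is not of the
form $k\beta'$, where $k\ge2$ and $\beta'$ is the class of a rational curve. In
this case, it is enumerative if $s\le8$ or if $m_i\in\{1,2\}$ for some $i$.
\end{theorem}

\begin{proof}
If $\beta=k\beta'$ as in the statement, the moduli space contains multiple
covers. Otherwise, write $\beta=k\beta_0$ with $\beta_0$ primitive. If $k=1$,
the invariant is weakly enumerative by corollary \ref{prim}. If $k\ge2$, we
claim that the moduli space is empty.

By proposition \ref{key}, a stable map of class $\beta$ would give a rational
curve of class $j\beta_0$ for some $j\ge1$. Apply the test of theorem
\ref{exist} to $j\beta_0$. If it ends with the class of a line, which is
primitive, then $j=1$. Otherwise it ends with $\kappa\ge0$ and $d>2m_1$. These
conditions are homogeneous and $\mathrm{Cr}$ is linear, so $\beta_0$ passes the
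test too. In both cases $\beta_0$ is the class of a rational curve, contrary to
our assumption.

For the last assertion we may thus assume that $\beta$ is primitive. It then
follows from proposition \ref{eight} if $s\le8$, from corollary \ref{hat} if
some $m_i=1$, and from proposition \ref{double} if some $m_i=2$.
\end{proof}

\begin{remark}\label{open}
One would like the first sentence of proposition \ref{eight} to hold for all
$s$. Every weakly enumerative invariant $I_\beta(1)$ would then be enumerative,
and the $k^{-3}$ formula would give the number of curves in the multiple
classes. We have neither a proof nor a counterexample. The proof of proposition
\ref{double} uses $m_1=2$ only in step 1, and what is missing for higher
multiplicities is that the general curve in $Y$ has no cusp. The result of
\cite{GP} in the plane has the same restriction on the multiplicities.

The Cremona transformation is an isomorphism near the curves concerned, so we
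may assume $\kappa\ge0$. If $\kappa\ge0$ and there are at least nine non-zero
multiplicities, all at least three, then $d\ge14$. So all primitive $K$-trivial
classes of degree at most $13$ have enumerative invariants. The first primitive
class that we cannot treat is $(14;4,3,3,3,3,3,3,3,3)$.
\end{remark}


\section{Numerical examples}\label{examples}

We use exponents for repeated multiplicities. The plane invariants are
invariant under quadratic transformations \cite{GP}, and this reduces all those
needed below to the table in \cite{G} example 8.1.

\begin{example}[Comparison with known numbers]
Theorem \ref{formula} gives
\begin{align*}
I_{(5;1)}(\pt^{\otimes9})&=N_{4,(1,2)}+9N_{4,(0,3)}=96+9=105,\\
I_{(8;3)}(\pt^{\otimes13})&=4N_{5,(0,2)}=4\cdot18132=72528.
\end{align*}
Both numbers agree with those obtained by the algorithm in \cite{G} example
8.2.
\end{example}

\begin{example}[Octics with double points]
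By theorems \ref{enum-pos} and \ref{formula}, for $1\le j\le7$ the number of
rational octics with nodes at $j$ general points, passing through $16-2j$
further general points, is
\[ 4N_{6,(3,2^{j-1})}+16N_{6,(4,2^{j-1})}. \]
In the range not covered by \cite{G} we obtain:
\[ \begin{array}{|l|c|c|c|c|}\hline
 &j=5&j=6&j=7&j=8\\\hline
\text{number of curves}&4\cdot620+16=2496&4\cdot96=384&4\cdot12=48&4\\\hline
\end{array} \]
The last entry comes from proposition \ref{eight}. The corresponding invariant
is $I_{(8;2^8)}(1)=4+4/8=9/2$, because the double covers of the four quartics
through the eight points contribute as well. So the exceptions in theorem
\ref{enum-zero} are not only the multiples of lines and of their Cremona
transforms.
\end{example}

\begin{example}[Existence]
The classes $(6;3,1^9)$ and $(8;4,1^{12})$ have $\kappa\ge0$ and $d=2m_1$, so
they contain no rational curve. This explains two of the zeros in \cite{G}
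example 8.2. On the other hand, let $s\ge8$ and suppose that $sm$ is even. Then
$(sm/2;m^s)$ satisfies the conditions of theorem \ref{exist} (ii). So there is
a rational curve of degree $sm/2$ with multiplicity $m$ at each of $s$ general
points of $\PP^3$. By proposition \ref{key} there are only finitely many, and
there is none of smaller degree.
\end{example}


\begin{thebibliography}{Kac}

\bibitem[AB]{AB} D. Abramovich, A. Bertram, \emph{The formula
$12=10+2\times1$ and its generalizations: counting rational curves on
$\mathbf F_2$}, Contemp. Math. 276 (2001), 83--88.

\bibitem[BF]{BF} K. Behrend, B. Fantechi, \emph{The intrinsic normal cone},
Invent. Math. 128 (1997), 45--88.

\bibitem[BG]{BG} E. Brugall\'e, P. Georgieva, \emph{Pencils of quadrics and
Gromov-Witten-Welschinger invariants of $\CC P^3$}, Math. Ann. 365 (2016),
363--380.

\bibitem[D]{D} Y. Ding, \emph{A remark on Gromov-Witten-Welschinger invariants
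of $\CC P^3\#\overline{\CC P}{}^3$}, arXiv:1902.07486.

\bibitem[DM]{DM} O. Dumitrescu, R. Miranda, \emph{Coxeter theory for curves on
blowups of $\PP^r$}, arXiv:2205.13605.

\bibitem[F]{F} H. Fan, \emph{Chern classes and Gromov-Witten theory of
projective bundles}, arXiv:1705.07421.

\bibitem[G]{G} A. Gathmann, \emph{Gromov-Witten invariants of blow-ups},
J. Algebraic Geom. 10 (2001), 399--432; arXiv:math/9804043.

\bibitem[GP]{GP} L. G\"ottsche, R. Pandharipande, \emph{The quantum cohomology
of blow-ups of $\PP^2$ and enumerative geometry}, J. Differential Geom. 48
(1998), 61--90.

\bibitem[Hu]{Hu} J. Hu, \emph{Gromov-Witten invariants of blow-ups along points
and curves}, Math. Z. 233 (2000), 709--739.

\bibitem[I]{I} H. Iritani, \emph{Quantum cohomology of blowups},
arXiv:2307.13555.

\bibitem[Kac]{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, third
edition, Cambridge University Press, 1990.

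\bibitem[K1]{K1} J. Koll\'ar, \emph{Rational curves on algebraic varieties},
Springer, 1996.

\bibitem[K2]{K2} J. Koll\'ar, \emph{Examples of vanishing
Gromov-Witten-Welschinger invariants}, arXiv:1401.2387.

\end{thebibliography}

\end{document}
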